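\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ThreeSUM}{\textsf{3SUM}}
\newcommand{\AP}{\textsf{AP}}
\newcommand{\Pattern}{\textsf{Pattern}}
\newcommand{\Similarity}{\textsf{Similarity}}
\newcommand{\GeomBase}{\textsf{GeomBase}}
\newcommand{\Coll}{\textsf{Coll}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ot}{\tilde{O}}

\title{Progressions, Squares, and Crowded Lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $k$-\AP{} problem asks whether a set of $n$ numbers contains an arithmetic progression of length $k$.
Two terms determine the others, so quadratic time suffices.
The case $k=3$ is equivalent to \ThreeSUM{} and has recently been solved in truly subquadratic time.
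For $k\ge 4$ no such algorithm was known unless the input is a dense set of integers.

We show that for every fixed $k$ there is an $\epsilon>0$ such that $k$-\AP{} can be solved in $O(n^{2-\epsilon})$ time on arbitrary real inputs.
The same bound holds for every system of linear equations in $k$ variables, with real or complex coefficients, whose solution space is two-dimensional.
In particular, one can decide in truly subquadratic time whether $n$ points in the plane include the corners of a square, or a similar copy of any other $k$-point pattern.
Our algorithms use additive energy to divide the work between the recent algorithms for \ThreeSUM{} and for hypercliques, with the boxes of Gr\o nlund and Pettie for listing solutions and for a deterministic reduction.

As an application, we detect $k$ collinear points in truly subquadratic time when the coordinates are integers below $n^c$, for any $c<3/2$.
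This was known only for $k=3$.
\end{abstract}

\section{Introduction}

Many searches for small patterns take quadratic time for the same reason: two elements of the pattern determine the rest, so one tries all pairs.
The best known example is \ThreeSUM.
Gr\o nlund and Pettie~\cite{GP} showed that trying all pairs is not optimal for it, and Alman and Vassilevska Williams~\cite{AV} have now lowered the exponent below 2.

A solution to \ThreeSUM{} is a pair that passes one test.
This paper concerns pairs that must pass several tests at once.
In the following problems $k$ is a constant.

\begin{description}
\item[$k$-\AP:] Given a set $S\subset\R$ of size $n$, decide whether it contains $y,y+s,\ldots,y+(k-1)s$ for some $s\neq 0$.

\item[$k$-\GeomBase:] Given $n$ points on $k$ horizontal lines, decide whether a non-horizontal line contains $k$ of them.

\item[$k$-\Similarity:] Given a pattern of $k$ points and a set $S$ of $n$ points in the plane, decide whether $S$ contains a similar copy of the pattern.

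\item[$k$-\Coll:] Given $n$ points in the plane, decide whether $k$ of them are collinear.

\item[$k$-\Pattern:] Let $\F$ be $\R$ or $\C$.
Given nonzero $\alpha_3,\ldots,\alpha_k\in\F$ and sets $A,B,C_3,\ldots,C_k\subset\F$ of size at most $n$, decide whether some $(a,b)\in A\times B$ satisfies
\[
\alpha_t a+b\in C_t \qquad\mbox{for all } t=3,\ldots,k.
\]
We call the condition with index $t$ \emph{equation $t$}.
\end{description}

The last problem contains the first three, and $3$-\Pattern{} is \ThreeSUM.
More generally, suppose $k$ unknowns, each drawn from its own set, must satisfy a linear system with a two-dimensional solution space.
Two of the unknowns, $a$ and $b$, parameterize that space.
An unknown that depends on at most one of them only filters $A$ or $B$.
Every other unknown gives an equation of the form above, once its set has been shifted and scaled.

\subsection{Implications of Quadratic Hardness}

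Dudek et al.~\cite{DFG} proposed the hypothesis that $k$-\AP, for $k\ge4$, needs $U^{2-o(1)}$ time on subsets of $\{0,\ldots,U\}$.
Fischer~\cite{FiGeo} observed that many of the \ThreeSUM-hardness proofs of Gajentaan and Overmars~\cite{GO} work equally well from $k$-\GeomBase.
The following tasks are therefore at least as hard as $k$-\AP.
\begin{itemize}
\item[---] Deciding whether $n$ strips cover a rectangle.
\item[---] Computing the area of a union of $n$ triangles.
\item[---] Moving a rod among $n$ segments in the plane.
\end{itemize}
The hypothesis has since been refuted~\cite{ALPPW}.
However, the new algorithm is subquadratic in the size $U$ of the universe, and it does not help when $U$ is much larger than $n$.
It remained possible that \emph{sparse} instances need quadratic time.
Dutta, Polak, and Schmidt~\cite{DPS} give a reduction from sparse $k$-\AP{} to $k$-\Coll, and record that nothing better than $O(n^2)$ is known for either problem when $k\ge4$.

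\subsection{Algorithms, Lower Bounds, and Reductions}

Erickson~\cite{Er} found longest arithmetic progressions in $O(n^2)$ time and showed that this is optimal for 3-linear decision trees.
Squares, and similar copies of other fixed patterns, can be found in $O(n^2\log n)$ time~\cite{KB,RL,Br}.
Algorithms that list all copies cannot do much better, since the $\sqrt n\times\sqrt n$ grid contains $\Omega(n^2)$ squares.
Aronov and Cardinal~\cite{AC} reduced similarity matching to $k$-\textsf{SUM}.
This gives shallow decision trees, but no subquadratic algorithm for $k\ge4$.

Two recent results are the subroutines of this paper.
The first is the truly subquadratic algorithm for real \ThreeSUM~\cite{AV}, which was derandomized by Chan, Itakura, Ma, and Yu~\cite{CIMYa}.
The second is the detection of hypercliques faster than by brute force~\cite{ALPPW,CIMYb,FiHyp}.
Neither settles $k$-\AP{} by itself.
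A \ThreeSUM{} algorithm can list the 3-term progressions when there are few of them, but there may be $\Omega(n^2)$.
The reduction from $k$-\AP{} to hypercliques~\cite{DFG} enumerates the whole universe.

Dutta et al.~\cite{DPS} solve $3$-\Coll{} in truly subquadratic time for integer coordinates below $n^c$, $c<3/2$.
They ask about $k>3$ and note that their method would need a version of $k$-\AP{} with prescribed step widths.

\begin{table}[ht]
\centering
\begin{tabular}{l|l|l}
Problem & Previous & New\\\hline
$k$-\AP, subsets of $\{0,\ldots,U\}$ & $n^2$ \cite{Er},\quad $U^{2-\epsilon}$ \cite{ALPPW} & $n^{2-\epsilon}$\\
$k$-\AP{} and $k$-\GeomBase, real inputs & $n^2$ & $n^{2-\epsilon}$\\
$k$-\Similarity, real inputs & $n^2\log n$ \cite{RL,Br} & $n^{2-\epsilon}$\\
$k$-\Coll, coordinates below $n^c$, $1\le c<3/2$ & $n^2$ & $n^{2-\epsilon}$\end{tabular}
\caption{Running times for fixed $k\ge4$. The constant $\epsilon>0$ depends on $k$ and, in the last row, on $c$.}
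\end{table}

\subsection{New Results}

We work on a real RAM with the four arithmetic operations and comparisons on reals, and the usual operations on $O(\log n)$-bit words.
There is no rounding or hashing of reals.

\begin{theorem}\label{thm:main}
For every $k\ge4$ there is an $\epsilon_k>0$ such that $k$-\Pattern, over $\R$ or $\C$, can be solved in $O(n^{2-\epsilon_k})$ time with high probability.
The exponent does not depend on the coefficients $\alpha_t$.
Over $\R$ the algorithm is a deterministic reduction to \ThreeSUM{} and hyperclique detection.
For $k=4$ the solutions can be counted within the same time.
\end{theorem}

\begin{theorem}\label{thm:apps}
For every $k\ge4$, the problems $k$-\AP, $k$-\GeomBase, and $k$-\Similarity{} can be solved in $O(n^{2-\epsilon_k})$ time with high probability.
The 4-term progressions in a set of $n$ reals, and the squares in a set of $n$ points, can be counted in $O(n^{2-\epsilon_4})$ time.
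\end{theorem}

\begin{theorem}\label{thm:coll}
For every $k\ge4$ and $c<3/2$ there is an $\epsilon>0$ such that $k$-\Coll{} on points with integer coordinates in $[0,n^c)$ can be solved in $O(n^{2-\epsilon})$ time with high probability.
\end{theorem}

Theorem~\ref{thm:apps} shows that sparse progressions, like dense ones, are not a source of quadratic lower bounds for any fixed $k$.
Theorem~\ref{thm:coll} answers the question of~\cite{DPS} throughout the range of coordinates that they treat.
It does not cover arbitrary coordinates.

The savings are small, and we have not optimized them.
If \ThreeSUM{} takes $O(n^{2-\delta})$ time and $k$-hypercliques take $O(N^{k-\eta})$ time, we obtain $\epsilon_k=\delta^2\eta/(10^4k^2)$.

\subsection{An Overview}

Gr\o nlund and Pettie cut the sorted sets $A$ and $B$ into groups of size $g$, and hence the matrix $A+B$ into $g\times g$ boxes.
A given value can lie in only $O(n/g)$ boxes.
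By \emph{Fredman's trick}~\cite{Fr}, a comparison between $a+b$ and $a'+b'$ is a comparison between $a-a'$ and $b'-b$.
The structure of all the boxes is therefore determined by the differences inside the groups, which can be studied once per group.

We use their boxes in Sections~\ref{sect:listing} and~\ref{sect:det}.
A similar rearrangement describes the \emph{ties} in a box.
Two cells give the same value in equation $t$ exactly when
\begin{equation}\label{eq:fredman}
\alpha_t(a-a')=b'-b,
\end{equation}
that is, when the two groups have a difference in common.
If there are few ties for some $t$, then equation $t$ has few solutions in the box.
We list them with a \ThreeSUM{} algorithm and test each one.
If there are many ties for every $t$, then the common differences supply, for each equation, many translations of $(a,b)$ that leave its value unchanged.
When we add up one translation per equation, each test ignores one of the summands.
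This is a hyperclique problem.
To keep the translated pairs inside a small set, we first split each group into parts with few differences.

Several ingredients are borrowed.
Chan, Vassilevska Williams, and Xu~\cite{CVX} used the equality form of Fredman's trick for counting problems.
Splitting a \ThreeSUM{} instance into structured parts and a remainder with few ties goes back to Chan and Lewenstein~\cite{CL}, Abboud, Bringmann, and Fischer~\cite{ABF}, and Jin and Xu~\cite{JX}.
Parameterizing a progression so that each term misses one variable is the classical link between progressions and hypergraphs~\cite{FR}, used algorithmically in~\cite{DFG}.
Our main new step is Lemma~\ref{lem:moves}, which builds the parameterization out of the common differences of the input rather than the digits of a small universe.

Section~\ref{sect:lemmas} collects the tools.
Sections~\ref{sect:listing} and~\ref{sect:moves} treat the cases of few and many ties.
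Section~\ref{sect:algs} combines them to prove Theorem~\ref{thm:main}, and Section~\ref{sect:apps} proves Theorems~\ref{thm:apps} and~\ref{thm:coll}.
Section~\ref{sect:conclusion} lists some open problems.

\section{Useful Lemmas}\label{sect:lemmas}

Constants may depend on $k$, and $\Ot(\cdot)$ hides factors polylogarithmic in $n$.
All sets are kept sorted, complex numbers lexicographically, so a membership test takes $O(\log n)$ time.
We write $\alpha\cdot A$ for $\{\alpha a\mid a\in A\}$, and $iA$ for the sumset $A+\cdots+A$ with $i$ terms.

\begin{lemma}\label{lem:3sum}
(Alman and Vassilevska Williams~\cite{AV}; Chan et al.~\cite{CIMYa})
There is a $\delta\in(0,1)$ such that, given $A,B,C\subset\R$ of size at most $N$, one can decide whether $A+B$ meets $C$ in $O(N^{2-\delta})$ time.
\end{lemma}

The Las Vegas algorithm of~\cite{AV} has $\delta=0.002$, and the algorithm of~\cite{CIMYa} is deterministic.

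A \emph{$k$-hyperclique} in a $(k-1)$-uniform hypergraph is a set of $k$ vertices all of whose $(k-1)$-subsets are edges.

\begin{lemma}\label{lem:hyper}
(Alman, Li, Pant, Pratt, and Williams~\cite{ALPPW}; Fischer~\cite{FiHyp}; Chan et al.~\cite{CIMYb} for $k=4$)
For each $k\ge4$ there is an $\eta\in(0,1)$ such that one can decide in $O(N^{k-\eta})$ time whether a $(k-1)$-uniform hypergraph on $N$ vertices has a $k$-hyperclique.
For $k=4$ the hypercliques can be counted in this time~\cite{CIMYb}.
\end{lemma}

Both lemmas are used as black boxes.
If a subroutine is randomized, we impose a time limit on it and take the majority answer over $O(\log n)$ runs.

Let $r_A(u)$ be the number of pairs $(a,a')\in A^2$ with $a-a'=u$.
The \emph{energy} of $A$ is $E(A)=\sum_u r_A(u)^2\le|A|^3$.
For $\alpha\ne0$, let $E_\alpha(A,B)$ be the number of \emph{ties}, that is, of quadruples $(a,b,a',b')\in(A\times B)^2$ with $\alpha a+b=\alpha a'+b'$.
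Call $u$ a \emph{common difference} of $A$ and $B$, for the coefficient $\alpha$, if $u\in A-A$ and $\alpha u\in B-B$.
By~\eqref{eq:fredman},
\begin{equation}\label{eq:ties}
E_\alpha(A,B)=\sum_u r_A(u)\,r_B(\alpha u).
\end{equation}
Only common differences contribute to this sum, and each contributes at most $|A||B|$.

\begin{lemma}\label{lem:ties}
At most $\sqrt{|C|\,E_\alpha(A,B)}$ pairs $(a,b)\in A\times B$ satisfy $\alpha a+b\in C$.
Moreover, $E_\alpha(A,B)\le\sqrt{E(A)E(B)}$.
\end{lemma}

\begin{proof}
If $m_c$ pairs have value $c$, then $\sum_{c\in C}m_c^2\le E_\alpha(A,B)$.
Apply the Cauchy--Schwarz inequality to $\sum_{c\in C}m_c$ for the first claim, and to~\eqref{eq:ties} for the second.
\end{proof}

Suppose $A,B\subset\R$ are cut into \emph{groups} $A_i$ and $B_j$ of consecutive elements.
For a real $\alpha\neq0$, the \emph{range} of the box $(i,j)$ is the smallest interval containing $\alpha\cdot A_i+B_j$.

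\begin{lemma}\label{lem:contour}
(Gr\o nlund and Pettie~\cite{GP})
If $A$ and $B$ have at most $m$ groups each, then any real number lies in the ranges of fewer than $2m$ boxes.
\end{lemma}

\begin{proof}
Number the groups so that $\alpha\cdot A_i$ increases with $i$ and $B_j$ increases with $j$.
The ranges of the boxes on one diagonal, where $i-j$ is constant, are disjoint.
There are fewer than $2m$ diagonals.
\end{proof}

\begin{lemma}\label{lem:PR}
(Pl\"unnecke--Ruzsa; see~\cite{Pe})
If $A$ is a finite subset of an abelian group and $|A-A|\le\kappa|A|$, then $|iA-jA|\le\kappa^{i+j}|A|$ for all $i,j\ge0$.
\end{lemma}

Throughout, $g=n^{\Omega(1)}$ is a bound on the size of a group, and
\[
\gamma=\lfloor g^{1/(16k)}\rfloor,\qquad K=g^{\delta\eta/(256k^2)}.
\]
These choices ensure that
\begin{equation}\label{eq:params}
\gamma^{2k}\le g^{1/8},\qquad K^{16k}=O(\gamma^\eta),\qquad K^3\le g^{\delta/24}.
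\end{equation}
Call a set $A$ \emph{tame} if $g/(8K)\le|A|\le g$ and $|A-A|\le2^{20}K^3g$.
The next lemma is a form of the Balog--Szemer\'edi--Gowers theorem~\cite{Go}.
Similar algorithms for integers appear in~\cite{CL,ABF,JX}.
Appendix~\ref{sect:bsg} gives a proof that uses only subtractions and comparisons of the input.

\begin{lemma}\label{lem:partition}
Any $A\subset\F$ with $|A|\le g$ can be partitioned into at most $8K$ tame sets and a \emph{remainder} with energy less than $g^3/K$.
This takes $\Ot(Kg^3)$ time deterministically, or $\Ot(K^3g)$ time with high probability.
\end{lemma}

\section{Listing the Solutions of One Equation}\label{sect:listing}

\begin{lemma}\label{lem:list}
Let $A,B,C\subset\F$ have size at most $g$, let $\alpha\ne0$, and let $\rho\in[1,g]$ be given.
If at most $g^2/\rho$ pairs satisfy $\alpha a+b\in C$, they can be listed in $\Ot(g^2/\rho^{\delta/3})$ time.
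Over $\R$ this is a deterministic reduction to \ThreeSUM.
\end{lemma}

This is the usual self-reduction of \ThreeSUM.
Suppose first that $\F=\R$, and let $s=\lceil\rho^{1/3}\rceil$.

\begin{description}
\item[1.] Cut $A$ and $B$ into groups $A_i$ and $B_j$ of at most $s$ consecutive elements.
\item[2.] For each box $(i,j)$, locate its range in $C$ by binary search. Cut the elements of $C$ in that range into chunks of size $s$, the last possibly smaller.
\item[3.] For each box and each of its chunks $C'$, use Lemma~\ref{lem:3sum} to decide whether $\alpha\cdot A_i+B_j$ meets $C'$. If so, list the solutions by brute force.
\end{description}

\paragraph{Efficiency of the Algorithm.}
There are $O(g^2/s^2)$ boxes.
By Lemma~\ref{lem:contour} their ranges contain $O(g^2/s)$ elements of $C$ in total, so there are $O(g^2/s^2)$ chunks.
The tests cost $\Ot(g^2/s^\delta)$.
Each solution belongs to exactly one box and one of its chunks.
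Hence at most $g^2/\rho$ tests are positive, and the brute force searches cost $\Ot(s^2g^2/\rho)$.
Both terms are $\Ot(g^2/\rho^{\delta/3})$.

\paragraph{Complex Inputs.}
Choose a random integer $\xi$ from a range of size $n^{O(1)}$, and apply the additive map $z\mapsto\operatorname{Re}z+\xi\operatorname{Im}z$ to $\alpha\cdot A$, $B$, and $C$.
A nonzero number is sent to zero by at most one $\xi$.
With high probability the map is therefore injective on each set and creates no new solution, and the real algorithm applies.

\section{From Common Differences to Hypercliques}\label{sect:moves}

\begin{lemma}\label{lem:moves}
Let $A$ and $B$ be tame.
Suppose that for each $t=3,\ldots,k$ we are given a set $D_t$ of $\gamma^{2k}$ common differences of $A$ and $B$ for the coefficient $\alpha_t$.
Then we can decide in $\Ot(g^2/K^3)$ time whether $A\times B$ contains a solution of all the equations.
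For $k=4$ we can count the solutions.
This is a deterministic reduction to Lemma~\ref{lem:hyper}.
\end{lemma}

The sets $C_t$ may have up to $n$ elements here, and they need no structure.
They are accessed only through membership tests.

\begin{description}
\item[1.] Choose sets $U_t\subset D_t$ of size $\gamma$ such that the $\gamma^{k-2}$ sums $u_3+\cdots+u_k$, with $u_t\in U_t$, are distinct. Compute
\[
U=U_3+\cdots+U_k,\qquad X=A-U,\qquad Y=B+\alpha_3\cdot U_3+\cdots+\alpha_k\cdot U_k.
\]
\item[2.] Find a small set $X^*\subset X$ with $A\subset X^*+U$, as follows. Repeatedly pick the $x\in X$ for which $x+U$ contains the most uncovered elements of $A$. Call $x$ the \emph{owner} of the elements it newly covers.
\item[3.] Cut $X^*$ and $Y$ into chunks of size at most $\gamma$. For each pair of chunks $X',Y'$, form a $k$-partite $(k-1)$-uniform hypergraph whose vertex classes are disjoint copies of $X',Y',U_3,\ldots,U_k$. Its edges are the following tuples.
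\begin{itemize}
\item[---] $(x,u_3,\ldots,u_k)$, if $x+\sum_ju_j$ lies in $A$ and is owned by $x$.
\item[---] $(y,u_3,\ldots,u_k)$, if $y-\sum_j\alpha_ju_j$ lies in $B$.
\item[---] For each $t$, the tuple $(x,y,(u_j)_{j\ne t})$, if $\alpha_tx+y+\sum_{j\neq t}(\alpha_t-\alpha_j)u_j$ lies in $C_t$.
\end{itemize}
\item[4.] Apply Lemma~\ref{lem:hyper} to each hypergraph. Report whether any has a $k$-hyperclique or, when counting, add up the counts.
\end{description}

\paragraph{Correctness of the Algorithm.}
We first check that Step 1 is possible.
Suppose $U_3,\ldots,U_{t-1}$ have been chosen, and let $S$ be their sumset, with $S=\{0\}$ when $t=3$.
Pick the elements of $U_t$ one at a time, avoiding $u'+S-S$ for each $u'$ already picked.
Since $|S|\le\gamma^{k-3}$, fewer than $\gamma^{2k}$ values are forbidden.
All sums $s+u$ with $s\in S$ and $u\in U_t$ are then distinct.

Any two vertices of a hyperclique lie in a common edge, so a hyperclique has one vertex in each class.
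Associate with a tuple $(x,y,u_3,\ldots,u_k)$ the pair
\[
a=x+\sum_ju_j,\qquad b=y-\sum_j\alpha_ju_j.
\]
Then
\[
\alpha_ta+b=\alpha_tx+y+\sum_j(\alpha_t-\alpha_j)u_j,
\]
and the coefficient of $u_t$ on the right is zero.
So the tuple is a hyperclique if and only if $(a,b)$ is a solution in $A\times B$ and $x$ owns $a$.

Conversely, take any solution $(a,b)\in A\times B$.
The owner $x$ of $a$ is unique.
The difference $a-x$ lies in $U$ and determines $u_3,\ldots,u_k$, because the sums are distinct.
These in turn determine $y=b+\sum_j\alpha_ju_j$, which lies in $Y$.
Thus the solutions correspond bijectively to the hypercliques in all the hypergraphs together.

\paragraph{Efficiency of the Algorithm.}
Because the $u_t$ are common differences, $U_t\subset A-A$ and $\alpha_t\cdot U_t\subset B-B$.
Hence
\[
X\subset(k-1)A-(k-2)A,\qquad Y\subset(k-1)B-(k-2)B.
\]
A tame set satisfies the hypothesis of Lemma~\ref{lem:PR} with $\kappa=2^{23}K^4$.
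So $X$ and $Y$ both have size at most
\[
M=\kappa^{2k-3}g=O(K^{8k-12}g).
\]

Each $a\in A$ lies in $x+U$ for exactly $|U|=\gamma^{k-2}$ elements $x\in X$.
By averaging, each pick in Step 2 covers at least a $\gamma^{k-2}/M$ fraction of the uncovered elements.
Therefore $|X^*|\le1+(M\ln g)/\gamma^{k-2}$.
Since $M\ge g\ge\gamma^{k-1}$, the number of hypergraphs is
\[
\lceil|X^*|/\gamma\rceil\cdot\lceil|Y|/\gamma\rceil=O(M^2\log g/\gamma^k).
\]

Each hypergraph has at most $k\gamma$ vertices.
It is built with $O(\gamma^{k-1})$ binary searches and processed in $\Ot(\gamma^{k-\eta})$ time.
By~\eqref{eq:params}, Steps 3 and 4 cost
\[
\Ot(M^2/\gamma^\eta)=\Ot(K^{16k-24}g^2/\gamma^\eta)=\Ot(g^2/K^3).
\]
Steps 1 and 2 cost $\Ot(\gamma^{2k}+g\gamma^{k-2})=\Ot(g^{9/8})$, using a priority queue for the greedy choice.
This proves Lemma~\ref{lem:moves}.

\section{Two Subquadratic $k$-\Pattern{} Algorithms}\label{sect:algs}

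Section~\ref{sect:box} shows how to search one box.
In Section~\ref{sect:det} we use small boxes, which gives a deterministic reduction for real inputs.
Small boxes rely on Lemma~\ref{lem:contour}, which has no analogue over $\C$.
In Section~\ref{sect:rand} we therefore use a single large box and randomization.

\subsection{Searching One Box}\label{sect:box}

Let $A$ and $B$ have size at most $g$.
Assume they have been partitioned by Lemma~\ref{lem:partition}, with remainders $A_0$ and $B_0$.
For each $t$ we are also given a subset of $C_t$ that contains every element of $C_t\cap(\alpha_t\cdot A+B)$.
Cut these subsets into chunks of size at most $g$, and let $\mu$ be one more than the total number of chunks.

To \emph{sift} a pair of sets $A'\subset A$, $B'\subset B$ by equation $t$ is to apply Lemma~\ref{lem:list} to $A'$, $B'$, and each chunk of $C_t$, and then to test every listed pair against the other equations.

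\begin{description}
\item[1.] Sift the pairs $(A_0,B)$ and $(A\setminus A_0,B_0)$ by equation 3, with $\rho=K^{1/4}$.
\item[2.] For each tame part $A'$ of $A$ and each tame part $B'$ of $B$:
\item[2.1.] For each $t$, either find $\gamma^{2k}$ common differences of $A'$ and $B'$ for $\alpha_t$, or establish that $E_{\alpha_t}(A',B')\le g^{11/4}$.
\item[2.2.] If the second outcome occurs for some $t$, sift $(A',B')$ by that equation, with $\rho=g^{1/8}$.
\item[2.3.] Otherwise apply Lemma~\ref{lem:moves} to $A'$ and $B'$.
\end{description}

The implementation of Step 2.1 differs between the two algorithms and is given below.

\begin{lemma}\label{lem:box}
The procedure decides whether $A\times B$ contains a solution, and for $k=4$ it counts the solutions.
Apart from Step 2.1 it takes $\Ot(\mu g^2/K^{\delta/12})$ time.
\end{lemma}

\begin{proof}
The products examined in Steps 1 and 2 partition $A\times B$, and each is searched completely.

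In Step 1 one set of each pair has energy below $g^3/K$, and the other has energy at most $g^3$.
By Lemma~\ref{lem:ties} there are at most $g^3/\sqrt K$ ties, and hence at most $g^2/K^{1/4}$ solutions of equation 3 per chunk.
So the choice of $\rho$ is valid, and Step 1 costs $\Ot(\mu g^2/K^{\delta/12})$.

In Step 2.2, Lemma~\ref{lem:ties} gives at most $g^{15/8}$ solutions per chunk.
The cost is $\Ot(\mu g^{2-\delta/24})$, which is $\Ot(\mu g^2/K^3)$ by~\eqref{eq:params}.
Step 2.3 costs $\Ot(g^2/K^3)$.
There are at most $64K^2$ pairs of tame parts, so these two steps cost $\Ot(\mu g^2/K)$ in total.
\end{proof}

\subsection{Small Boxes: A Deterministic Reduction}\label{sect:det}

Let $\F=\R$ and $g=\lceil n^{1/3}\rceil$.
Cut $A$ and $B$ into groups of $g$ consecutive elements, the last possibly smaller.
Partition each group with the deterministic version of Lemma~\ref{lem:partition}, and sort the difference set of each tame part.
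This is done once per group, in $\Ot((n/g)Kg^3)=\Ot(Kn^{5/3})$ time altogether.

Now run the procedure of Section~\ref{sect:box} on each box $(i,j)$.
For each $t$ it is given the elements of $C_t$ that lie in the range of $\alpha_t\cdot A_i+B_j$.
These form an interval of the sorted list $C_t$, found by binary search.
By Lemma~\ref{lem:contour} the intervals have total size $O(n^2/g)$, so the values of $\mu$ sum to $O(n^2/g^2)$ over all boxes.

To implement Step 2.1, merge the sorted lists $\alpha_t\cdot(A'-A')$ and $B'-B'$.
This finds all common differences in $O(K^3g)$ time.
If there are fewer than $\gamma^{2k}\le g^{1/8}$, then $E_{\alpha_t}(A',B')\le g^{17/8}\le g^{11/4}$ by~\eqref{eq:ties}.
The merges cost $O(K^5g)$ per box, which is negligible.

By Lemma~\ref{lem:box} the total time is
\[
\Ot(n^2/K^{\delta/12})=\Ot\bigl(n^{2-\delta^2\eta/(9216k^2)}\bigr).
\]

\subsection{One Large Box: A Randomized Algorithm}\label{sect:rand}

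Let $\F$ be $\R$ or $\C$, and let $g=n$.
Partition $A$ and $B$ with the randomized version of Lemma~\ref{lem:partition}, in $\Ot(K^3n)$ time.
Then run the procedure of Section~\ref{sect:box} once, on the whole input, so that $\mu=O(1)$.

We implement Step 2.1 by sampling.
A \emph{trial} picks $a,a'\in A'$ and $b\in B'$ uniformly at random, and tests whether $b+\alpha_t(a-a')\in B'$.
If so, $a-a'$ is a common difference.
Make $\lceil\sqrt g\,\rceil$ trials.
If they yield fewer than $\gamma^{2k}$ distinct common differences, declare that $E_{\alpha_t}(A',B')\le g^{11/4}$.

Suppose in fact that $E_{\alpha_t}(A',B')>g^{11/4}$.
A trial yields a given $u$ with probability at least $r_{A'}(u)\,r_{B'}(\alpha_tu)/g^3$.
As long as fewer than $g^{1/8}$ differences have been found, they account for at most $g^{17/8}$ of the sum~\eqref{eq:ties}.
So each further trial yields a new difference with probability at least $g^{-1/4}/2$, for large $g$.
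By a Chernoff bound, $\sqrt g$ trials produce $\gamma^{2k}\le g^{1/8}$ distinct differences with high probability.
Hence no false declaration is made.

The total time is $\Ot(n^2/K^{\delta/12})=\Ot(n^{2-\delta^2\eta/(3072k^2)})$.
Together with Section~\ref{sect:det}, this proves Theorem~\ref{thm:main} with $\epsilon_k=\delta^2\eta/(10^4k^2)$.
This value leaves room for any polylogarithmic factor.

\section{Progressions, Similar Copies, and Collinear Points}\label{sect:apps}

\begin{proof}[Proof of Theorem~\ref{thm:apps}]
Identify the plane with $\C$ and normalize the pattern to $\{0,1,\lambda_3,\ldots,\lambda_k\}$.
Its images under orientation-preserving similarities are the sets
\[
\{a,\;b,\;(1-\lambda_3)a+\lambda_3b,\;\ldots,\;(1-\lambda_k)a+\lambda_kb\},\qquad a\ne b.
\]
Put $\alpha_t=(1-\lambda_t)/\lambda_t$, which is nonzero, and $C_t=\lambda_t^{-1}\cdot S$.
The copies in $S$ then correspond to the solutions $(a,b)\in S^2$ with $a\ne b$.

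To exclude $a=b$, number the elements of $S$.
For each bit position, split $S$ according to that bit, and use the two halves as $A$ and $B$ in both orders.
This makes $O(\log n)$ calls to Theorem~\ref{thm:main}.
Mirror images are found by conjugating the pattern.

The problem $k$-\AP{} is the real case $\lambda_t=t-1$.
The problem $k$-\GeomBase{} is a real case with one set per line, where $\lambda_t$ is the normalized height of line $t$ and $a=b$ is allowed.

To count for $k=4$, take $A=B=S$ and subtract the $n$ solutions with $a=b$.
Each progression has then been counted twice, and each square four times.
\end{proof}

For collinear points we follow the decomposition of Dutta, Polak, and Schmidt~\cite{DPS}.
Theorem~\ref{thm:apps} supplies the one step that was missing for $k\ge4$.

Let $P$ be a set of $n$ integer points in $[0,n^c)^2$.
For distinct $p,q\in P$, let $\gcd(p,q)$ be the greatest common divisor of the two coordinates of $p-q$.
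Fix $\theta\in(0,1/2)$.
A positive integer $v$ is \emph{heavy} if some residue class of $\mathbb{Z}^2$ modulo $v$ contains at least $n^{1-\theta}$ points of $P$, and \emph{light} otherwise.
Multiples of light integers are light.
Appendix~\ref{sect:gcd} proves the next lemma in the form we need.

\begin{lemma}\label{lem:gcd}
(Dutta, Polak, and Schmidt~\cite{DPS})
For $c<2$ and $\theta\in(0,1/2)$ there is a $\sigma>0$ with the following property.
If every line contains fewer than $n^{0.9}$ points of $P$, then at most $n^{2\theta+o(1)}$ integers are heavy, and $O(n^{2-\sigma})$ pairs of points have a light $\gcd$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:coll}]
Let $\theta=\epsilon_k/(4k)$ and $V=n^{2c/3}$.
A line with $n^{0.9}$ points is found with high probability by testing the lines through $\Ot(n^{0.2})$ random pairs, in $\Ot(n^{1.2})$ time.
So assume there is no such line, and perform three searches.

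\begin{description}
\item[1.] For each nonzero integer direction with coordinates at most $n^{c/3}$ in absolute value, sort the points by the line through them in that direction. Look for $k$ points on one line.
\item[2.] For each $v\le V$, sort the points by their residues modulo $v$ and determine whether $v$ is heavy. If $v$ is light, list the pairs that are congruent modulo $v$. Count the points on each distinct line through a listed pair.
\item[3.] For each choice of distinct heavy $v_2,\ldots,v_k\le V$, search $P$ for a similar copy of the collinear pattern $\{0,v_2,\ldots,v_k\}$.
\end{description}

Each search reports only collinear points.
Conversely, let $p_1,\ldots,p_k$ be collinear, listed in order along their line.
Then $p_t=p_1+v_tu$, where $u$ is a primitive integer vector and $v_t=\gcd(p_1,p_t)$.
If some $v_t$ exceeds $V$, the coordinates of $u$ are at most $n^c/V=n^{c/3}$ in absolute value, and Step 1 succeeds.
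If some $v_t\le V$ is light, Step 2 succeeds.
Otherwise Step 3 succeeds.

Step 1 and the sorting in Step 2 take $\Ot(n^{1+2c/3})$ time.
A pair listed in Step 2 has a light $\gcd$, and it is listed at most once per divisor of that $\gcd$, so $n^{o(1)}$ times.
By Lemma~\ref{lem:gcd} the pairs span $m=O(n^{2-\sigma})$ lines.
All incidences between $n$ points and $m$ distinct lines can be reported in $\Ot(n^{2/3}m^{2/3}+n+m)$ time~\cite{CZ}, which is truly subquadratic here.
Step 3 makes $n^{2\theta(k-1)+o(1)}=O(n^{\epsilon_k/2})$ calls to Theorem~\ref{thm:apps}.
Since the exponent of that theorem is the same for all patterns, these calls cost $O(n^{2-\epsilon_k/2})$.
\end{proof}

\section{Conclusion}\label{sect:conclusion}

A box with few ties is a \ThreeSUM{} problem, and a box with many ties is a hyperclique problem.
Any improvement to either subroutine therefore improves every bound in this paper.

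Our $\epsilon_k$ tends to zero as $k$ grows, so we do not obtain a truly subquadratic algorithm for the \emph{longest} arithmetic progression.
We also treat only equations.
The corresponding problem for inequalities includes deciding whether $n$ strips with $k$ distinct slopes cover a rectangle, and there near-ties would have to take the place of ties.
Finally, we do not know how to find four collinear points in truly subquadratic time when the coordinates are unrestricted.

\appendix

\section{Partitioning into Tame Sets}\label{sect:bsg}

We prove Lemma~\ref{lem:partition} by the usual dependent random choice argument~\cite{Go,Sc}.
Let $S\subset A$ be the set of elements not yet assigned, and write $r=r_S$.
In each round we either remove a tame subset of $S$ or conclude that $E(S)<g^3/K$.
At most $8K$ subsets can be removed.

Declare some differences \emph{rare}, in any way such that $u$ is rare whenever $r(u)<g/(256K)$ and is not rare whenever $r(u)\ge g/(128K)$.
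For $d\in S-S$ let $S_d=S\cap(S+d)$, so that $|S_d|=r(d)$.
For $a\in S_d$ let $\beta_d(a)$ be the fraction of $x\in S_d$ for which $a-x$ is rare.
Let $T_d\subset S_d$ be any set that contains every $a$ with $\beta_d(a)\le1/8$ and no $a$ with $\beta_d(a)>1/4$.

\paragraph{If $|T_d|\ge g/(8K)$, then $T_d$ is tame.}
Take $a,a'\in T_d$.
At least $|S_d|/2\ge g/(16K)$ elements $x\in S_d$ make neither $a-x$ nor $a'-x$ rare.
Each such $x$ gives at least $(g/(256K))^2$ quadruples in $S^4$ with $s_1-s_2=a-x$ and $s_3-s_4=a'-x$.
Different $x$ give different quadruples, and all of them satisfy
\[
(s_1-s_2)-(s_3-s_4)=a-a'.
\]
So each element of $T_d-T_d$ accounts for at least $g^3/(2^{20}K^3)$ of the at most $g^4$ quadruples.
Hence $|T_d-T_d|\le2^{20}K^3g$.

\paragraph{If $E(S)\ge g^3/K$, then some $T_d$ is this large.}
Let $w(d)$ be the number of ordered pairs in $S_d^2$ with a rare difference.
A pair $(a,x)\in S^2$ lies in $S_d^2$ for exactly $r(a-x)$ values of $d$.
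Therefore $\sum_dw(d)\le g^3/(128K)$.

Call $d$ \emph{useful} if $r(d)\ge g/(4K)$ and $w(d)\le r(d)^2/32$.
The other differences contribute at most
\[
\frac{g}{4K}\sum_dr(d)+32\sum_dw(d)\le\frac{g^3}{2K}
\]
to $E(S)$.
So the useful ones satisfy $\sum r(d)^2\ge g^3/(2K)$, and hence $\sum r(d)\ge g^2/(2K)$.
In other words, the difference of two random elements of $S$ is useful with probability at least $1/(2K)$.

For useful $d$ the average of $\beta_d$ is at most $1/32$.
By Markov's inequality, $|T_d|\ge\frac34|S_d|\ge g/(8K)$.

\paragraph{Algorithmic Implementation.}
The deterministic version sorts all differences, computes $r$ and every $\beta_d$ exactly, and tries all $d$.
A round takes $\Ot(g^2+\sum_dr(d)^2)=\Ot(g^3)$ time.

The randomized version first draws $O(K\log n)$ elements $s\in S$.
The fraction of them with $s-u\in S$ estimates $r(u)/|S|$.
By a Chernoff bound, thresholding this estimate gives a valid definition of rarity for all $u\in S-S$ at once, with high probability.
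One rarity test then takes $\Ot(K)$ time.

Next we try $O(K\log n)$ differences $d$ of random pairs.
For each we compute $S_d$ and estimate every $\beta_d(a)$ from $O(\log n)$ samples, which gives a valid $T_d$ with high probability.
If no $T_d$ reaches size $g/(8K)$, we stop.
With high probability this happens only when $E(S)<g^3/K$.
A round takes $\Ot(K^2g)$ time.

There are $O(K)$ rounds in either version, which gives the bounds of Lemma~\ref{lem:partition}.

\section{Pairs with a Light Divisor}\label{sect:gcd}

The following proof of Lemma~\ref{lem:gcd} follows the outline in~\cite{DPS}.
It uses two standard facts.
First, a positive integer of size $n^{O(1)}$ has $n^{o(1)}$ divisors.
Second, by the theorem of Bombieri and Pila~\cite{BP}, an irreducible curve of fixed degree $D$ contains at most $U^{1/D+o(1)}$ integer points of $[0,U]^2$.

Each heavy integer divides the $\gcd$ of $\Omega(n^{2-2\theta})$ pairs.
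By the divisor bound, at most $n^{2\theta+o(1)}$ integers are heavy.

For the second claim, fix an even integer $d>32/\theta$ and let $h=d^2/2$.
Choose $\sigma>0$ with $\sigma<\theta/2$ and $(h+1)\sigma<\min\{0.1,\,1-c/2\}$.
Suppose, for a contradiction, that $n$ is large and at least $n^{2-\sigma}$ ordered pairs have a light $\gcd$.
Then at least $n^{1-\sigma}/2$ points $q$ each have at least $n^{1-\sigma}/2$ \emph{light partners}, meaning points $b$ for which $\gcd(q,b)$ is light.

Fix such a $q$, and draw $b_1,\ldots,b_h\in P$ independently at random.
Set $M_0=1$.
Step $j$ \emph{succeeds} if $b_j\ne q$ and $M_j=\operatorname{lcm}(M_{j-1},\gcd(q,b_j))$ is at least $n^{\theta/2}M_{j-1}$.

Assume the earlier steps succeeded.
If a light partner $b_j$ fails, then $\gcd(q,b_j)$ divides $sM_{j-1}$ for some positive integer $s<n^{\theta/2}$.
Since $M_{j-1}=n^{O(1)}$, this leaves $n^{\theta/2+o(1)}$ possible values of the $\gcd$.
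Each light value accounts for fewer than $n^{1-\theta}$ partners.
So at most $n^{1-\theta/2+o(1)}\le n^{1-\sigma}/4$ light partners fail, and step $j$ succeeds with probability at least $n^{-\sigma}/4$.

By averaging, there are points $b_1,\ldots,b_h$ for which all $h$ steps succeed for $\Omega(n^{1-(h+1)\sigma})$ points $q$.
For each of these points, $M_h\ge n^{h\theta/2}$.

Let $U=\lceil n^c\rceil\le n^2$ and $H=d^2U^{2d}$.
Consider the polynomials in two variables with degree less than $d$ in each and coefficients in $\{0,\ldots,H\}$.
There are $(H+1)^{2h}$ of them.
Their values on $[0,U]^2$ lie in $[0,H^2]$, so they take at most $(H^2+1)^h$ different tuples of values on $b_1,\ldots,b_h$.
Two of them therefore agree on these points.
Their difference $F$ is a nonzero integer polynomial that vanishes at every $b_j$, and $|F|\le H^2\le d^4n^{8d}$ on $P$.

For each point $q$ as above, $F(q)\equiv F(b_j)=0$ modulo $\gcd(q,b_j)$ for every $j$.
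So $M_h$ divides $F(q)$.
But $M_h\ge n^{d^2\theta/4}>d^4n^{8d}$, which forces $F(q)=0$.
Thus the curve $F=0$ contains $\Omega(n^{1-(h+1)\sigma})$ points of $P$.

This curve has $O(1)$ irreducible components.
A line contains fewer than $n^{0.9}$ points of $P$, and any other component contains at most $n^{c/2+o(1)}$.
This contradicts the choice of $\sigma$.

\end{document}
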